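\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
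\newcommand{\crit}{\mathrm{crit}}
\allowdisplaybreaks

\title[Chaos from random multiplicative functions in all phases]{Multiplicative chaos from Steinhaus and Rademacher multiplicative functions in all phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative chaos of the Euler product of a random multiplicative function twisted by $f$, where $|f(p)|^2$ has mean value $\theta$ over the primes. Hu, Kim and Kriechbaum constructed this chaos, and showed that it is equivalent to a Gaussian multiplicative chaos, for the Steinhaus function, for $\theta\le1$, and under a summability condition on $f$. We go further in three directions. First, we assume only that the coefficients at higher prime powers are square-summable, which says exactly that the Euler product has mean square of the expected order. Second, we cover every $\theta>0$: for $\theta>1$ the limit is purely atomic, and its intensity is a critical chaos. Third, we treat the Rademacher function, for which no summability condition is needed. The main tool is a Lindeberg estimate for Laplace functionals that is uniform in the normalization, and so applies in every phase.
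\end{abstract}

\maketitle

\section{Introduction}

Near the critical line, the squared modulus of a random Euler product is the exponential of a logarithmically correlated field. The random measures it generates govern the partial sums of random multiplicative functions \cite{Harper,GW1,GW2,GW3} and model the Riemann zeta function on short intervals \cite{SW}. This article identifies their limits in the subcritical, critical and supercritical phases, under a weak hypothesis on the coefficients.

We define the model in Section~\ref{sec:setup}, review earlier work in Section~\ref{sec:background}, and state the results in Section~\ref{sec:results}.

\subsection{Set-up}\label{sec:setup}
Let $f$ be a multiplicative function and $\alpha$ a random multiplicative function whose values $\alpha_p$ at the primes are iid. We consider two cases.
\begin{enumerate}
\item[(S)] \emph{Steinhaus.} Each $\alpha_p$ is uniform on the unit circle, $\alpha$ is completely multiplicative, and $f$ is complex-valued.
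\item[(R)] \emph{Rademacher.} Each $\alpha_p$ is uniform on $\{\pm1\}$, $\alpha$ is supported on the squarefree integers, and $f$ is real-valued.
\end{enumerate}
For $\theta>0$, following \cite{GW2}, we write $|f|^2\in\bP_\theta$ if
\begin{equation}\label{eq:P}
\sum_{p\le y}|f(p)|^2=\theta\frac{y}{\log y}+\cE(y),\qquad \cE(y)=o\Big(\frac y{\log y}\Big),\qquad\int_2^\infty\frac{|\cE(y)|}{y^2}\,\d y<\infty .
\end{equation}
Put $\phi_p=f(p)/\sqrt p$. Put $R_p(z)=\sum_{j\ge2}f(p^j)p^{-j/2}z^j$ in Case (S) and $R_p=0$ in Case (R). The twisted Euler product is
\[
D_N(\alpha f,\tfrac12+\ep+ix)=\prod_{p\le N}F_p(\alpha_pp^{-\ep-ix}),\qquad F_p(z)=1+\phi_pz+R_p(z).
\]
Let $\|\cdot\|_r$ be the $L^r$ norm for the uniform probability measure on the circle. Apart from \eqref{eq:P}, our only hypothesis is
\begin{equation}\label{eq:H}\tag{H}
\sum_p\|R_p\|_2^2<\infty .
\end{equation}
This is vacuous in Case (R). In Case (S) it reads $\sum_p\sum_{j\ge2}|f(p^j)|^2p^{-j}<\infty$. It puts $F_p$ in the Hardy space $H^2$, and for $\ep=0$ we use a Borel version of the boundary values.

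For $N\ge3$ and $0\le\ep<1$, set
\[
T=\min(\log N,1/\ep),\qquad
\kappa_\theta(T)=\begin{cases}1,&\theta<1,\\ (\log T)^{1/2},&\theta=1,\\ T^{(\sqrt\theta-1)^2}(\log T)^{3\sqrt\theta/2},&\theta>1.\end{cases}
\]
Thus $T\to\infty$ means that $N\to\infty$ and $\ep\to0$ at arbitrary speeds. We study
\begin{equation}\label{eq:mu}
\mu_{N,\ep}(\d x)=\kappa_\theta(T)\,\frac{|D_N(\alpha f,\frac12+\ep+ix)|^2}{\E|D_N(\alpha f,\frac12+\ep+ix)|^2}\,\d x
\end{equation}
as a measure on $\X$. Here $\X=\R$ in Case (S). In Case (R) the density is even, and we take $\X=[0,\infty)$.

\subsection{Background and motivation}\label{sec:background}

\subsubsection{Log-correlated fields and multiplicative chaos}
The exponential of a Gaussian field with covariance $2\theta\log|x-y|^{-1}+O(1)$ on the line defines a Gaussian multiplicative chaos (GMC). For $\theta<1$ it is obtained by normalizing by the mean \cite{Kahane,RV,Ber}. For $\theta=1$ an extra logarithmic factor is needed \cite{DRSV,JS,JSW,Lacoin,Powell}. For $\theta>1$ one has only convergence in law, and the limit is atomic. This was proved by Madaule, Rhodes and Vargas \cite{MRV}, and extended to convolution approximations by Bertacco and Hairer \cite{BH}.

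For non-Gaussian random Fourier series, couplings under which the subcritical chaos is equivalent to a GMC were found by Kim and Kriechbaum \cite{KK} and by Chowdhury and Ganguly \cite{CG}. Critical measures for the related non-Gaussian holomorphic chaos are the subject of a recent preprint of Guo \cite{Guo}.

\subsubsection{Random Euler products}
Saksman and Webb \cite{SW} constructed the subcritical and critical chaos of the untwisted Steinhaus product on the critical line. Gorodetsky and Wong \cite{GW1,GW2,GW3} allowed twists and shifts off the line, and used the chaos to find the limit law of $\sum_{n\le x}\alpha(n)f(n)$.

The closest earlier work is that of Hu, Kim and Kriechbaum \cite{HKK}. They consider Case (S) with $\theta\le1$, under the condition
\begin{equation}\label{eq:HKK}
\sum_n\Big(\sum_{e^n<p\le e^{n+1}}\frac{|f(p)|^3}{p^{3/2}}\Big)^{1/3}+\sum_n\Big(\sum_{e^n<p\le e^{n+1}}\frac{|f(p^2)|^2}{p^2}\Big)^{1/2}+\sum_p\sum_{j\ge3}\frac{|f(p^j)|}{p^{j/2}}<\infty .
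\end{equation}
They prove that $\mu_{N,\ep}$ converges as $T\to\infty$, and that the limit is mutually absolutely continuous with a GMC. (Their critical normalization is asymptotic to ours.) They leave Case (R) open \cite[Remark 2.5]{HKK}.

In the supercritical phase, the overlap statistics of the untwisted model were determined by Arguin and Tai \cite{AT} and by Ouimet \cite{Ou1,Ou2}, and Hamdan \cite{Hamdan} proved moment bounds for divisor twists. We know of no earlier convergence theorem for the measures \eqref{eq:mu} in this phase.

\subsection{Discussion of main results}\label{sec:results}
Let $(Z_p)_p$ be iid standard Gaussians, complex in Case (S) and real in Case (R). Put $G_{N,\ep}(x)=\sum_{p\le N}\phi_pZ_pp^{-\ep-ix}$. For $\theta\le1$, \emph{the GMC of $(\phi_p)$} is the limit in probability of $\kappa_\theta(T)e^{2\Re G_{N,\ep}}\,\d x/\E e^{2\Re G_{N,\ep}}$. We shall see that this limit exists.

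For $0<\beta<1$ and a measure $\nu$, let $\cP_\beta[\nu]=\sum_iz_i\delta_{x_i}$, where $(x_i,z_i)$ is a Poisson process of intensity $\nu(\d x)\,\beta\,\Gamma(1-\beta)^{-1}z^{-1-\beta}\d z$. Its Laplace functional is $h\mapsto e^{-\nu(h^\beta)}$. If $\nu$ is random, this definition is applied conditionally on $\nu$.

\begin{maintheorem}\label{thm:main}
In Case \textup{(S)} or \textup{(R)}, let $\theta>0$, and suppose that $|f|^2\in\bP_\theta$ and that \eqref{eq:H} holds.
\begin{enumerate}[\upshape(i)]
\item If $\theta\le1$, there is a non-atomic random measure $\mu_\infty$ with full support such that $\mu_{N,\ep}(h)\to\mu_\infty(h)$ in probability as $T\to\infty$, for every $h\in C_c(\X)$.
\item If $\theta<1$, the convergence holds in $L^1$. In Case \textup{(S)}, if $\sum_p\|R_p\|_{2r}^{2r}<\infty$ for some $r\in(1,1/\theta)$, it holds in $L^s$ for all $s<r$.
\item If $\theta>1$, put $\beta=\theta^{-1/2}$. The measures
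\begin{equation}\label{eq:nu}
\frac{\sqrt{\log\log N}}{\log N}\,|D_N(\alpha f,\tfrac12+ix)|^{2\beta}\,\d x
\end{equation}
converge in probability to a non-atomic random measure $\nu_\infty$ with full support. If $T\to\infty$ and $\ep\log N\to\lambda\in[0,\infty]$, then $\mu_{N,\ep}$ converges stably in law to $\cP_\beta[c_\lambda\nu_\infty]$, for a constant $c_\lambda=c_\lambda(f)\in(0,\infty)$. That is,
\begin{equation}\label{eq:stable}
\E\big[Ye^{-\mu_{N,\ep}(h)}\big]\longrightarrow\E\big[Ye^{-c_\lambda\nu_\infty(h^\beta)}\big]
\end{equation}
for all nonnegative $h\in C_c(\X)$ and all bounded $\sigma(\alpha)$-measurable $Y$.
\item If $\theta\le1$, then $(\alpha_p)$ and $(Z_p)$ can be coupled so that $\mu_\infty$ and the GMC of $(\phi_p)$ are almost surely mutually absolutely continuous on $\X$. If $\theta>1$, the same holds for $\nu_\infty$ and the GMC of $(\beta\phi_p)$, which is critical.
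\end{enumerate}
\end{maintheorem}

\begin{remark}[Powers of the random zeta function]
In Case (S), the divisor function $f=d_z$ with $z>1$ gives $|D_N(\alpha f,\cdot)|^2=|D_N(\alpha,\cdot)|^{2z}$ and $\theta=z^2$. Part (iii) then shows that these powers converge to an atomic measure whose intensity is a multiple of the critical chaos of \cite{SW}. Since $\cP_\beta[c\nu]$ has the law of $c^{1/\beta}\cP_\beta[\nu]$, the relative speed of $N$ and $\ep$ affects only an overall constant.
\end{remark}

\begin{remark}[Comparison with the work of Hu, Kim and Kriechbaum]\label{rk:compare}
Condition \eqref{eq:HKK} implies $\sum_p\|R_p\|_\infty^2<\infty$. It therefore implies \eqref{eq:H}, as well as the extra hypothesis in (ii) for every $r$. So Theorem~\ref{thm:main} contains all the convergence statements of \cite[Theorem 1]{HKK}, and its absolute continuity statement.

Each of the three sums in \eqref{eq:HKK} can diverge under our hypotheses. For the second, take $|f(p^2)|^2=p/(\log\log p)^2$ for large $p$. For the third, take $f(p^3)=\sqrt p$. For the first, let $k_n=\lceil\log^2n\rceil$. For large $n$ and $1\le i\le k_n$, choose one prime with $\log p\in(n+\frac{i-1}{k_n},n+\frac i{k_n}]$ and give it $|f(p)|^2=\theta p/(nk_n)$. Let $f$ vanish at all other prime powers. Then $\cE(y)\ll y/(\log y\,(\log\log y)^2)$, so $|f|^2\in\bP_\theta$. The $n$th term of the first sum has order $n^{-1/2}(\log n)^{-1/3}$.

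Under \eqref{eq:HKK}, it is also shown in \cite{HKK} that the Radon--Nikodym derivative is continuous and that its local supremum has all moments. We make no such claim. By Remark~\ref{rk:moments}, the moment bound is false under \eqref{eq:H} alone.
\end{remark}

\begin{remark}[Sharpness of \eqref{eq:H}]
We have $\E|D_N(\alpha f,\frac12+ix)|^2=\prod_{p\le N}(1+|\phi_p|^2+\|R_p\|_2^2)$. By Lemma~\ref{lem:primes}, this is $O((\log N)^\theta)$ if and only if \eqref{eq:H} holds.

Moreover, there is no positive weight $\psi(p)\to0$ for which the theorem holds with \eqref{eq:H} replaced by $\sum_p\psi(p)\|R_p\|_2^2<\infty$. To see this, take $\theta>1$ and increasing primes $q_k\ge2^k$ with $\sum_k\psi(q_k)<\infty$. Let $f_0$ be supported on squarefree integers, with $f_0(q_k)=0$ and $f_0(p)=\sqrt\theta$ at the other primes. Let $f$ agree with $f_0$ on prime powers, except that $f(q_k^2)=q_k$. This multiplies the measure $\mu_{N,0}$ of $f_0$ by the independent mean-one factors $1+\cos(\vartheta_k-2x\log q_k)$, $q_k\le N$, with $\vartheta_k$ uniform. Let $\Pi_m$ be the product of the first $m$ factors, and let $\sum_iz_i\delta_{x_i}$ be the limit in law for $f_0$. For $h\ge0$, Jensen's inequality gives, for the twist $f$,
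\[
\limsup_{N\to\infty}\E\big[1-e^{-\mu_{N,0}(h)}\big]\le\E\big[1-e^{-\sum_iz_ih(x_i)\Pi_m(x_i)}\big].
\]
For $\beta<s<1$ we have $\sum_i(z_ih(x_i))^s<\infty$ almost surely, and $\E\Pi_m(x)^s=(\E(1+\cos\vartheta_1)^s)^m\to0$. So the right side tends to $0$ as $m\to\infty$, and $\mu_{N,0}\to0$ in probability. For $\theta\le1$ we claim sharpness only in the sense of the mean square.
\end{remark}

\begin{remark}[No higher moments in general]\label{rk:moments}
In Case (S) with $\theta<1$, let $F_2=F_3$ be the outer function with value $1$ at the origin whose squared modulus at $e^{it}$ is proportional to $|t|^{-1}\log^{-2}(10/|t|)$, $|t|\le\pi$. This is compatible with \eqref{eq:P} and \eqref{eq:H}. Write $\alpha_2=2^{iy}$ and $\alpha_3=3^{iy'}$, and let $h\ge0$. When $y,y'$ lie near a point where $h>0$ and $t=|y-y'|$ is small,
\[
\E[\mu_\infty(h)\mid\alpha_2,\alpha_3]=c\int h(x)\,|F_2(2^{i(y-x)})F_3(3^{i(y'-x)})|^2\,\d x\gg t^{-1}\log^{-3}(1/t).
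\]
Hence $\E\mu_\infty(h)^r=\infty$ for all $r>1$. So some extra hypothesis is needed for $L^s$ convergence with $s>1$. Also, since the GMC has moments of order $r<1/\theta$, no coupling gives a density whose local supremum has all moments.
\end{remark}

\subsection{Notation and conventions}
The letter $p$ always denotes a prime. We write $A\ll B$ for $A=O(B)$, and $\pi\lll\pi'$ for absolute continuity of measures. Implied constants may depend on $f$ and on fixed intervals and exponents. Measures carry the vague topology, and $\pi(g)=\int g\,\d\pi$. For functions on the line, $\|g\|_{L^1}$ refers to Lebesgue measure. We set $\Phi(y)=1-e^{-y}$ and $\gamma=\sqrt{2\theta}$. A compact interval $\cI$ is \emph{admissible} if we are in Case (S), or if $\cI\subset(0,\infty)$.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

This section describes the method, lists the inputs, and deduces Theorem~\ref{thm:main} from them.

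The method of \cite{SW,HKK} is to write $\log D_N$ as a Gaussian field plus a uniformly convergent error. The sums in \eqref{eq:HKK} are what control that error. We compare Laplace functionals of the measures instead. Since $y^je^{-y}$ is bounded on $[0,\infty)$, replacing one Euler factor by a Gaussian one changes a Laplace functional by $O(|\phi_p|^3+\|R_p\|_2^2)$, \emph{whatever the normalization}. This cost is summable under \eqref{eq:P} and \eqref{eq:H}.

Lindeberg's method is standard for free energies of spin glasses \cite{CH,Chatterjee}, and replacement estimates at that level appear for Euler products in \cite{Ou2}. Bounded functions of the mass were used to avoid moment blow-up in \cite{JS,GW2}.

We first describe the weights to which the method applies. Fix coefficients $(\phi_p)$, real in Case (R), such that $p|\phi_p|^2$ satisfies \eqref{eq:P} in place of $|f(p)|^2$. Put
\[
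\xi_{p,\ep}(x)=2\Re(\phi_p\alpha_pp^{-\ep-ix}),\qquad v_{p,\ep}(x)=\E\,\xi_{p,\ep}(x)^2,\qquad V_{p,\ep}=e^{\xi_{p,\ep}-v_{p,\ep}/2}.
\]
Define $\xi^G_{p,\ep}$ and $V^G_{p,\ep}$ in the same way with $Z_p$ in place of $\alpha_p$. The fields $\xi$ and $\xi^G$ have the same covariance. By Lemma~\ref{lem:primes} below, $\sum_p|\phi_p|^3<\infty$.

\begin{definition}
A \emph{correction} is a family $Q_{p,\ep}(x)\ge0$ of Borel functions of $(\alpha_p,x)$ with the following properties.
\begin{enumerate}
\item[(Q1)] There is a summable sequence $\delta_p\ge|\phi_p|^3$, and for each $p$ and $\ep$ a decomposition $Q_{p,\ep}=1+\eta+\omega$ into real Borel functions, such that for every $x$,
\[
\E\eta(x)=\E[\eta(x)\alpha_p]=0,\qquad\E\eta(x)^2+\E|\omega(x)|\le\delta_p .
\]
\item[(Q2)] For each $p$ and $L$, $\int_{-L}^L\E|Q_{p,\ep}(x)-Q_{p,0}(x)|\,\d x\to0$ as $\ep\to0$.
\item[(Q3)] For each $p$ and almost every $x$, $Q_{p,0}(x)>0$ almost surely.
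\end{enumerate}
A \emph{system} is a family of weights of the form $W_{p,\ep}=V_{p,\ep}Q_{p,\ep}$ with $Q$ a correction, or the family $W_{p,\ep}=V^G_{p,\ep}$. For the systems $V$ and $V^G$ we take $\delta_p=|\phi_p|^3$.
\end{definition}

Given a system, we write
\[
w_{P,\ep}=\prod_{p\le P}W_{p,\ep},\qquad w_P=w_{P,0},\qquad m^{>P}_{N,\ep}=\kappa_\theta(T)\prod_{P<p\le N}W_{p,\ep}(x)\,\d x,\qquad m_{N,\ep}=m^{>1}_{N,\ep}.
\]
Our first input, proved in Section~\ref{sec:euler}, says that $\mu_{N,\ep}$ has this form.

\begin{proposition}\label{prop:euler}
Under \eqref{eq:P} and \eqref{eq:H}, the weights $|F_p(\alpha_pp^{-\ep-ix})|^2/\E|F_p(\alpha_pp^{-\ep-ix})|^2$ form a system. If $Q$ is a correction and $0\le s\le1$, then $Q^s$ is a correction.
\end{proposition}

We compare every system with one scale-invariant Gaussian model. Let $B$ be a complex Brownian motion with $\E|B(u)|^2=u$, independent of everything else. For real $N\ge P\ge e$, define
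\[
X^{>P}_{N,\ep}(x)=\sqrt2\Re\int_{\log P}^{\log N}e^{-\ep u-iux}\frac{\d B(u)}{\sqrt u},\qquad
M^{>P}_{N,\ep}=\kappa_\theta(T)\frac{e^{\gamma X^{>P}_{N,\ep}(x)}}{\E e^{\gamma X^{>P}_{N,\ep}(x)}}\,\d x .
\]
The field $X^{>P}_{N,\ep}$ is stationary, with covariance $\int_{\log P}^{\log N}e^{-2\ep u}\cos(u(x-y))\,\d u/u$. The next proposition is proved in Section~\ref{sec:replace}.

\begin{proposition}[Replacement]\label{prop:replace}
For each system and each admissible $\cI$ there are numbers $\Delta(P)$, tending to $0$ as $P\to\infty$, such that
\[
\Big|\E\exp\Big(-\sum_im^{>P}_{N_i,\ep_i}(g_i)\Big)-\E\exp\Big(-\sum_iM^{>P}_{N_i,\ep_i}(g_i)\Big)\Big|\le\Delta(P)
\]
for all $P\ge e$, all finite families $(N_i,\ep_i)$ with $N_i\ge P$, and all nonnegative $g_i\in L^1(\cI)$.
\end{proposition}

In Appendix~\ref{sec:gmc} we derive the behaviour of the Gaussian model from known theorems.

\begin{proposition}[Universality of GMC]\label{prop:gmc}
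Let $P\ge e$, and let $\cI$ be a compact interval.
\begin{enumerate}[\upshape(a)]
\item If $\theta\le1$, then as $T\to\infty$ the measures $M^{>P}_{N,\ep}$ converge in probability to a non-atomic measure $M^{>P}_\infty$ with full support. The measure $M^{>e}_\infty$ is $M^{>P}_\infty$ times an independent continuous density of mean one. For $0<q<1$ we have $\E M^{>P}_\infty(\cI)^q\ll(\log P)^{1-q}$. If $\theta<1$, then $\E M^{>e}_\infty(\d x)=\d x$, and $\sup_{N,\ep}\E M^{>e}_{N,\ep}(\cI)^r<\infty$ for $1\le r<1/\theta$.
\item Let $\theta>1$ and $\beta=\theta^{-1/2}$. Write $M^{>P}_\crit$ for the limit in \textup{(a)} with parameter $1$. For each $\lambda\in[0,\infty]$ there is $a_\lambda\in(0,\infty)$, not depending on $P$, such that $M^{>P}_{N,\ep}$ converges in law to $\cP_\beta[a_\lambda(\log P)^{\sqrt\theta-1}M^{>P}_\crit]$ as $T\to\infty$ and $\ep\log N\to\lambda$.
\end{enumerate}
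\end{proposition}

From now on, $(N_k,\ep_k)$ is a sequence along which $T\to\infty$. If $\theta>1$, we also require that $\ep_k\log N_k\to\lambda$. We abbreviate $m_k=m_{N_k,\ep_k}$, and similarly for the other measures.

Under \eqref{eq:H} the factors $w_P$ are only locally integrable, so we need integrable test functions. Call a sequence of random measures $(\pi_k)$ \emph{equicontinuous} if, for each $L$,
\[
\lim_{t\to0}\ \limsup_{k\to\infty}\ \sup\big\{\E\Phi(\pi_k(g)):\ g\ge0,\ \operatorname{supp}g\subset[-L,L],\ \|g\|_{L^1}\le t\big\}=0 .
\]
Applying this to small multiples of a function shows that such a sequence is tight. The following is also proved in Section~\ref{sec:replace}.

\begin{proposition}\label{prop:equi}
\textup{(a)} The sequences $(M^{>P}_k)$, for $P\ge e$, and $(m^{>P}_k)$, for any system and $P\ge1$, are equicontinuous.

\textup{(b)} Let $(\pi_k)$ be equicontinuous and converge in law to $\pi$. Almost surely, $\pi$ vanishes on any given Lebesgue-null set and integrates any given compactly supported $L^1$ function. Let $g_k,g$ be random nonnegative functions with $g_k\to g$ in $L^1([-L,L])$ in probability. Let $Y$ be bounded, and let $(Y,g,(g_k))$ be independent of the measures. Then $\E[Ye^{-\pi_k(g_k)}]\to\E[Ye^{-\pi(g)}]$. If $\pi_k\to\pi$ in probability, then $\pi_k(g_k)\to\pi(g)$ in probability.
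\end{proposition}

These inputs already give the chaos of any system with $\theta\le1$.

\begin{proposition}\label{prop:conv}
Let $\theta\le1$. For every system and every $P\ge1$, the measures $m^{>P}_{N,\ep}$ converge in probability, as $T\to\infty$, to a non-atomic measure $m^{>P}_\infty$ with full support. Writing $m_\infty=m^{>1}_\infty$, we have $m_\infty=w_Pm^{>P}_\infty$, and $m_\infty$ and $m^{>P}_\infty$ are mutually absolutely continuous. Suppose that $P\ge e$, that $h\ge0$ is continuous and supported in an admissible $\cI$, and that $|Y|\le1$ depends only on the primes up to $P$. Then
\begin{equation}\label{eq:limitreplace}
\big|\E[Ye^{-m_\infty(h)}]-\E[Ye^{-M^{>P}_\infty(hw_P)}]\big|\le\Delta(P).
\end{equation}
\end{proposition}

\begin{proof}
Setting $\phi_p=0$ and $W_p=1$ for finitely many $p$ gives another system. So it suffices to prove convergence, non-atomicity and full support for $m_{N,\ep}$.

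Let $h$ be as in the statement, fix $P\ge e$, and put $g_k=hw_{P,\ep_k}$. By (Q2) and independence, $g_k\to hw_P$ in $L^1(\P\otimes\d x)$. For large $k$ we have $m_k(h)=m_k^{>P}(g_k)$. Expand the square below, condition on the primes up to $P$, and apply Proposition~\ref{prop:replace} to each term. This gives
\[
\E\big(e^{-m_k(h)}-e^{-m_l(h)}\big)^2\le4\Delta(P)+\E\big(e^{-M^{>P}_k(g_k)}-e^{-M^{>P}_l(g_l)}\big)^2 .
\]
By Propositions~\ref{prop:gmc} and~\ref{prop:equi}, the last term tends to $0$ as $k,l\to\infty$. Since $P$ is arbitrary, $e^{-m_k(h)}$ is Cauchy in $L^2$. Since $m_k(h)$ is tight, it converges in probability to a finite limit.

In Case (R), equicontinuity makes the mass of $[0,t]$ small in probability, uniformly for large $k$, as $t\to0$. So in both cases $m_k(h)$ converges for every $h\in C_c(\X)$, and $m_k$ converges in probability to a random measure $m_\infty$. Interlacing two sequences shows that the limit does not depend on $(N_k,\ep_k)$.

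Proposition~\ref{prop:equi}(b) now gives $m_\infty=w_Pm^{>P}_\infty$, and together with Proposition~\ref{prop:replace} it gives \eqref{eq:limitreplace}. The measures $m^{>P}_\infty$ and $M^{>P}_\infty$ are independent of $w_P$ and do not charge fixed null sets. By (Q3) and Fubini's theorem, $w_P>0$ almost everywhere for both. This gives the mutual absolute continuity. It also gives $M^{>P}_\infty(hw_P)>0$ when $h\not\equiv0$. Apply \eqref{eq:limitreplace} to $sh$ and let $s\to\infty$. We get $\P(m_\infty(h)=0)\le\Delta(P)$ for every $P$, so the support is full.

To exclude atoms, put $h_t(x)=h(x)(1+\cos tx)$. For a random measure $\pi$, set
\[
\Lambda(\pi)=\limsup_{n\to\infty}\frac1n\int_0^n\E\big(e^{-\pi(h_t)}-e^{-\pi(h)}\big)^2\,\d t .
\]
The quantity $|e^{-\pi(h_t)}-e^{-\pi(h)}|$ is at most $1$, and lies between $e^{-2\pi(h)}$ and $1$ times $|\int h(x)\cos(tx)\,\pi(\d x)|$. By Wiener's lemma, the average over $t\in[0,n]$ of the square of this integral converges, and its limit vanishes exactly when $h\pi$ has no atoms. So $\Lambda(\pi)=0$ if and only if $h\pi$ is almost surely non-atomic. By \eqref{eq:limitreplace},
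\[
\Lambda(m_\infty)\le4\Delta(P)+\Lambda(w_PM^{>P}_\infty)=4\Delta(P),
\]
and therefore $\Lambda(m_\infty)=0$. Finally, $m_\infty(\{0\})=0$ by Proposition~\ref{prop:equi}(b).
\end{proof}

The last input is proved in Section~\ref{sec:ac}.

\begin{proposition}[Absolute continuity]\label{prop:ac}
Let $\theta\le1$. There is a coupling of $(\alpha_p)$ and $(Z_p)$ such that, for each correction $Q$, the limits $m_\infty$ of the systems $VQ$ and $V^G$ are almost surely mutually absolutely continuous.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=VQ$ be the system of Proposition~\ref{prop:euler}, so that $\mu_{N,\ep}=m_{N,\ep}$. For $\theta\le1$, parts (i) and (iv) follow from Propositions~\ref{prop:conv} and~\ref{prop:ac}.

\emph{Part} (ii). Let $h\ge0$ be supported in an admissible interval. Since $\E w_P(x)=1$, we have $\E\mu_\infty(h)=\E m^{>P}_\infty(h)$. For $s>0$, Proposition~\ref{prop:replace} and Jensen's inequality give
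\[
s\,\E\mu_\infty(h)\ge\E\Phi(sm^{>P}_\infty(h))\ge\E\Phi(sM^{>P}_\infty(h))-\Delta(P)\ge\E\Phi(sM^{>e}_\infty(h))-\Delta(P).
\]
Let $P\to\infty$, divide by $s$, and let $s\to0$. This gives $\E\mu_\infty(h)\ge\int h$. By monotone convergence, the same holds for every nonnegative $h\in C_c(\X)$. Fatou's lemma gives the reverse inequality. Since $\E\mu_{N,\ep}(h)=\int h$, Scheff\'e's lemma gives convergence in $L^1$. Convergence in $L^s$ follows from the uniform bound on $r$th moments in Lemma~\ref{lem:moments}.

\emph{Part} (iii). By Proposition~\ref{prop:euler}, the weights $W'=e^{\beta\xi-\beta^2v/2}Q^\beta$ form a system for the coefficients $(\beta\phi_p)$, whose parameter is $\beta^2\theta=1$. We mark its objects with a prime. Define
\[
u_P(x)=(\log P)^{\sqrt\theta-1}\exp\Big(-\frac{\beta(1-\beta)}2\sum_{p\le P}v_{p,0}(x)\Big),\qquad\text{so that}\qquad(\log P)^{\sqrt\theta-1}w_P^\beta=u_Pw'_P .
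\]
We have $v_{p,0}=2|\phi_p|^2$ in Case (S) and $v_{p,0}(x)=2\phi_p^2(1+\cos(2x\log p))$ in Case (R). Also $\beta(1-\beta)\theta=\sqrt\theta-1$. By Lemma~\ref{lem:primes}, the $u_P$ are uniformly bounded on compact sets, and converge uniformly on admissible intervals to a positive continuous function $u$.

By the same lemma and \eqref{eq:H}, $\E|D_N(\alpha f,\frac12+ix)|^2\sim A(\log N)^\theta$ for a constant $A>0$. So the measure \eqref{eq:nu} equals $(A^\beta+o(1))u_Nm'_{N,0}$. By Proposition~\ref{prop:conv}, it converges in probability to $\nu_\infty=A^\beta u\,m'_\infty$. This measure is equivalent to $m'_\infty$. It is therefore non-atomic with full support, and Proposition~\ref{prop:ac} gives (iv).

It remains to prove \eqref{eq:stable}. By approximation in $L^1$, we may assume that $|Y|\le1$ and that $Y$ depends on finitely many primes. By equicontinuity, and since $\nu_\infty(\{0\})=0$, we may assume that $h$ is supported in an admissible interval. For large $P$, Proposition~\ref{prop:replace} shows that $\E[Ye^{-\mu_k(h)}]$ is within $\Delta(P)$ of $\E[Y\exp(-M_k^{>P}(hw_{P,\ep_k}))]$. By Propositions~\ref{prop:gmc}(b) and~\ref{prop:equi}, the latter converges as $k\to\infty$ to
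\[
\E\Big[Y\exp\big(-a_\lambda(\log P)^{\sqrt\theta-1}M^{>P}_\crit(h^\beta w_P^\beta)\big)\Big]=\E\Big[Y\exp\big(-a_\lambda M^{>P}_\crit(h^\beta u_Pw'_P)\big)\Big].
\]
By \eqref{eq:limitreplace} for $W'$, this is within $\Delta'(P)$ of $\E[Y\exp(-a_\lambda m'_\infty(h^\beta u_P))]$. Letting $P\to\infty$ proves \eqref{eq:stable} with $c_\lambda=a_\lambda A^{-\beta}$.
\end{proof}

\section{Preliminaries: prime sums and Gaussian tools}\label{sec:prelim}

\subsection{Prime sums}
The next lemma contains everything we use about $\bP_\theta$. Similar estimates appear in \cite[Section 2.1]{GW2}.

\begin{lemma}\label{lem:primes}
Fix $L\ge1$. In the statements below, $0\le\sigma\le2$, $|t|\le2L$ and $N\ge P$, and all estimates are uniform in these parameters.
\begin{enumerate}[\upshape(a)]
\item The difference
\[
\sum_{P<p\le N}|\phi_p|^2p^{-\sigma-it}-\theta\int_{\log P}^{\log N}e^{-(\sigma+it)u}\frac{\d u}u
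\]
is bounded for $P\ge e$, and tends to $0$ as $P\to\infty$. In particular, $\sum_{p\le P}|\phi_p|^2-\theta\log\log P$ converges.
\item We have $|\phi_p|^2\ll1/\log p$. For $P\ge e$ and $j=1,2$,
\[
\sum_{P<p\le P^e}|\phi_p|^2\ll1,\qquad\sum_{p>P}|\phi_p|^3\ll(\log P)^{-1/2},\qquad\sum_{p\le P}|\phi_p|^2\log^jp\ll\log^jP .
\]
\item The sum $\sum_{P<p\le N}|\phi_p|^2p^{-\sigma}\cos(t\log p)$ is bounded below for $P\ge1$. If $t$ stays away from $0$, it tends to $0$ as $P\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sum_{p\le y}p|\phi_p|^2=\theta\int_2^y\d u/\log u+\cE_1(y)$. Then $\cE_1=\cE+O(y/\log^2y)$ satisfies the same two conditions as $\cE$. The difference in (a) is $\int_P^Ny^{-1-\sigma-it}\,\d\cE_1(y)$. Integration by parts bounds it by a constant times $\sup_{y\ge P}|\cE_1(y)|/y+\int_P^\infty|\cE_1(y)|y^{-2}\,\d y$. This proves (a).

Bounding one term of \eqref{eq:P} by the whole sum gives $|\phi_p|^2\ll1/\log p$. The first displayed bound in (b) follows from (a). The other two follow from it by summing over the ranges $e^n<\log p\le e^{n+1}$.

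By the second mean value theorem, $|\int_a^be^{-\sigma u}\cos(tu)\,\d u/u|\le2/(a|t|)$. The integrand is nonnegative for $u\le1/|t|$. Together with (a), these two facts give (c).
\end{proof}

\subsection{Gaussian comparison}
Let $Y_0,Y_1$ be continuous centered Gaussian fields on a compact metric space, with covariances $C_0,C_1$. Let $\sigma$ be a finite measure on that space, and put $\Sigma_i=\int e^{Y_i-\frac12\E Y_i^2}\,\d\sigma$.

\begin{lemma}[Kahane \cite{Kahane}]\label{lem:kahane}
We have $|\E e^{-\Sigma_0}-\E e^{-\Sigma_1}|\le\|C_0-C_1\|_\infty$. If $C_0\le C_1+A$, then $\E\Phi(\Sigma_1)\ll_A\E\Phi(\Sigma_0)$, and $\E\Sigma_0^r\ll_{A,r}\E\Sigma_1^r$ for $r\ge1$.
\end{lemma}

\begin{proof}
Take the fields to be independent, and let $Y_t=\sqrt{1-t}\,Y_0+\sqrt t\,Y_1$. Let $\sigma_t=e^{Y_t-\frac12\E Y_t^2}\sigma$, with total mass $\Sigma_t$. For $\Psi(y)=e^{-y}$ or $\Psi(y)=y^r$, Gaussian integration by parts gives Kahane's formula
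\[
\frac{\d}{\d t}\E\Psi(\Sigma_t)=\frac12\E\Big[\Psi''(\Sigma_t)\iint(C_1-C_0)\,\d\sigma_t\,\d\sigma_t\Big].
\]
The first claim follows because $y^2e^{-y}\le1$ for $y\ge0$. For the second, add to $Y_1$ an independent Gaussian constant of variance $A$. This multiplies $\Sigma_1$ by an independent lognormal variable $\Xi$. The formula gives $\E\Phi(\Xi\Sigma_1)\le\E\Phi(\Sigma_0)$ and $\E\Sigma_0^r\le\E\Xi^r\,\E\Sigma_1^r$. Finally, $\E\Phi(\Xi\Sigma_1)\ge\P(\Xi\ge1)\E\Phi(\Sigma_1)$.
\end{proof}

\subsection{Gaussian coupling}
View $\alpha_p$ as uniform on the unit sphere of $\R^k$, and $Z_p$ as $\mathcal N(0,k^{-1}\mathrm{Id})$. Here $k=2$ in Case (S) and $k=1$ in Case (R). The next lemma uses the martingale embedding method of Eldan, Mikulincer and Zhai \cite{EMZ}, which was brought to multiplicative chaos in \cite{CG}. A Steinhaus variable is embedded as the exit point of planar Brownian motion from the disc.

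\begin{lemma}\label{lem:clt}
Let $\cB$ be a finite set of primes, $H$ a Euclidean space of dimension $d$, and $A_p\colon\R^k\to H$ linear maps. There is a coupling of $(\alpha_p)_{p\in\cB}$ and $(Z_p)_{p\in\cB}$ such that, with an absolute constant $C$,
\[
\E\Big\|\sum_{p\in\cB}A_p(\alpha_p-Z_p)\Big\|^2\le C\Big(d\sum_{p\in\cB}\|A_p\|_\HS^4\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $b_p$ be independent standard Brownian motions in $\R^k$, with exit times $\tau_p$ from the unit ball. Put $\alpha_p=b_p(\tau_p)$. The $\tau_p$ have the law of a variable $\tau$ with mean $1/k$ and exponential tail.

Combine the $b_p$ and $d$ further independent coordinates into one Brownian motion $b$. Then $\sum_pA_p\alpha_p=\int_0^\infty A(t)\,\d b(t)$, where $A(t)$ acts as $\one_{t<\tau_p}A_p$ on the $p$th block and as zero on the extra coordinates. Put
\[
K_t=A(t)A(t)^*=\sum_p\one_{t<\tau_p}A_pA_p^* .
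\]
By polar decomposition, $A(t)=K_t^{1/2}O_t$ with $O_tO_t^*=\mathrm{Id}_H$. We choose $O_t$ as a function of the set $\{p:t<\tau_p\}$. By L\'evy's theorem, $\tilde b=\int O_t\,\d b(t)$ is a Brownian motion in $H$.

The vector $\Gamma=\int_0^\infty(\E K_t)^{1/2}\,\d\tilde b(t)$ is Gaussian with covariance $k^{-1}\sum_pA_pA_p^*$. So we can sample $(Z_p)$, with the correct law, such that $\sum_pA_pZ_p=\Gamma$.

The Powers--St{\o}rmer inequality \cite{PS} states that $\|K^{1/2}-K'^{1/2}\|_\HS^2\le\operatorname{tr}|K-K'|$ for positive semidefinite $K,K'$. The right side is at most $\sqrt d\,\|K-K'\|_\HS$. By It\^o's isometry, the expectation in the lemma is therefore at most
\[
\sqrt d\int_0^\infty\E\|K_t-\E K_t\|_\HS\,\d t\le\sqrt d\int_0^\infty\Big(\P(\tau>t)\sum_p\|A_p\|_\HS^4\Big)^{1/2}\d t .\qedhere
\]
\end{proof}

\section{Replacement: proofs of Propositions~\ref{prop:replace} and~\ref{prop:equi}}\label{sec:replace}

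\subsection{Replacing one prime}
Fix a prime and drop it from the notation. Let $y$ range over a probability space, and let a bar denote the average over $y$. Let $\xi(y)=2\Re(a(y)\alpha)$ and $\xi^G(y)=2\Re(a(y)Z)$, with $a$ measurable and $|a|\le\phi$. Put $v=\E\xi^2$. Let $Q(y)=1+\eta(y)+\omega(y)\ge0$ satisfy the conditions of (Q1) with a number $\delta\ge\phi^3$. Set
\[
W=e^{\xi-v/2}Q,\qquad W^G=e^{\xi^G-v/2}.
\]

\begin{lemma}\label{lem:one}
With implied constants depending only on an upper bound for $\delta$, the following hold.
\begin{enumerate}[\upshape(a)]
\item $\P(\overline W<\frac12)+\P(\overline{W^G}<\frac12)\ll\delta$.
\item $|\E\Psi(\overline W)-\E\Psi(\overline{W^G})|\ll\delta\max_{1\le j\le3}\|\Psi^{(j)}\|_\infty$ for $\Psi\in C^3(\R)$.
\item $|\E e^{-t\overline W}-\E e^{-t\overline{W^G}}|\ll\delta$, uniformly in $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\phi^2\sqrt\delta\le\phi^4+\delta\ll\delta$. Since $|\xi|\le2\phi$, we have $e^{\xi-v/2}=1+\xi+\frac12(\xi^2-v)+O(\phi^3)$. Hence $W=1+\xi+\eta_1+\omega_1$, where
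\[
\eta_1=\tfrac12(\xi^2-v)+\eta+\xi\eta,\qquad|\omega_1|\ll\phi^3+\phi^2|\eta|+|\omega| .
\]
By (Q1), $\E\xi(y')\eta(y)=0$ for all $y,y'$. It follows that $\E\eta_1(y)=0$ and
\[
\E\eta_1(y)^2+|\E\xi(y')\eta_1(y)|+\E|\omega_1(y)|+\E|\xi(y)|^3\ll\delta .
\]
The weight $W^G$ has a decomposition with the same properties, with $\xi^G$ in place of $\xi$ and $\eta_1=\frac12((\xi^G)^2-v)$. By Jensen's inequality and Fubini's theorem, the bounds pass to the averages $\bar\xi,\bar\eta_1,\bar\omega_1$.

If $\overline W<\frac12$, one of these three averages exceeds $\frac16$ in modulus. Markov's inequality now gives (a).

For (b), suppose that the three derivatives are bounded by $1$. By Taylor's theorem,
\begin{align*}
\Psi(\overline W)&=\Psi(1+\bar\xi)+\Psi'(1+\bar\xi)\bar\eta_1+O(\bar\eta_1^2+|\bar\omega_1|)\\
&=\Psi(1)+\Psi'(1)(\bar\xi+\bar\eta_1)+\Psi''(1)\big(\tfrac12\bar\xi^2+\bar\xi\bar\eta_1\big)+O\big(|\bar\xi|^3+\bar\xi^2|\bar\eta_1|+\bar\eta_1^2+|\bar\omega_1|\big).
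\end{align*}
By Cauchy--Schwarz, $\E\bar\xi^2|\bar\eta_1|\ll\phi^2\sqrt\delta\ll\delta$. So
\[
\E\Psi(\overline W)=\Psi(1)+\tfrac12\Psi''(1)\E\bar\xi^2+O(\delta).
\]
The same holds for $W^G$, and $\E\bar\xi^2=\E(\overline{\xi^G})^2$. This proves (b).

For (c), take $\Psi(s)=\chi(s)e^{-ts}$, where $\chi$ is a smooth cutoff equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Its first three derivatives are bounded uniformly in $t\ge0$. Apply (b), and use (a) to remove $\chi$.
\end{proof}

\subsection{Replacing all large primes}

\begin{corollary}\label{cor:lind}
Let $Q^i$ be finitely many corrections satisfying \textup{(Q1)} with a common sequence $(\delta_p)$. For all $P$, all $(N_i,\ep_i)$ and all nonnegative $g_i\in L^1(\R)$,
\[
\Big|\E\exp\Big(-\sum_i\int g_i\prod_{P<p\le N_i}V_{p,\ep_i}Q^i_{p,\ep_i}\,\d x\Big)-\E\exp\Big(-\sum_i\int g_i\prod_{P<p\le N_i}V^G_{p,\ep_i}\,\d x\Big)\Big|\ll\sum_{p>P}\delta_p .
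\]
The implied constant depends only on $\sup_p\delta_p$.
\end{corollary}

\begin{proof}
Take the $Z_p$ independent of the $\alpha_p$, and exchange the primes one at a time. When exchanging $p$, condition on the variables attached to all other primes. Their weights and the $g_i$ define an almost surely finite measure on the pairs $y=(i,x)$. Write it as $t$ times a probability measure. Now apply Lemma~\ref{lem:one}(c), with $a(y)=0$ and $Q(y)=1$ when $p>N_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
By Corollary~\ref{cor:lind}, we may assume that the system is $V^G$. The field $\sum_{P<p\le N_i}\xi^G_{p,\ep_i}(x)$, indexed by $(i,x)$, has covariance
\begin{equation}\label{eq:cov}
2\sum_{P<p\le\min(N_i,N_j)}|\phi_p|^2p^{-\ep_i-\ep_j}\Big(\cos((x-y)\log p)+\one_{\mathrm{(R)}}\cos((x+y)\log p)\Big).
\end{equation}
In Case (R), $x+y$ stays away from $0$ on an admissible interval. By Lemma~\ref{lem:primes}(a) and (c), the difference between \eqref{eq:cov} and the covariance of $\gamma X^{>P}_{N_i,\ep_i}(x)$ tends to $0$ uniformly as $P\to\infty$. Lemma~\ref{lem:kahane} completes the proof.
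\end{proof}

\begin{lemma}\label{lem:moments}
In Case \textup{(S)}, let $1<r<1/\theta$, and assume \eqref{eq:H} and $\sum_p\|R_p\|_{2r}^{2r}<\infty$. Then $\sup_{N,\ep}\E\mu_{N,\ep}(\cI)^r<\infty$ for every compact interval $\cI$.
\end{lemma}

\begin{proof}
Let $W$ be the normalized Euler factor at $p$, averaged against any probability measure on $\cI$. Put $\delta'_p=\delta_p+\|R_p\|_{2r}^{2r}$. Choose $\Psi\in C_c^\infty(\R)$ with $0\le\Psi(s)\le s^r$ for $s\ge0$, and with $\Psi(s)=s^r$ on $[\frac12,2]$. Then, for $s\ge0$,
\[
s^r\le\Psi(s)+\one_{s<1/2}+C(s-\tfrac32)_+^r .
\]
Suppose that $|\phi_p|\le\frac1{10}$. Then $W\le(\frac{11}{10}+|R_p|)^2$, so $(W-\frac32)_+\ll|R_p|^2$. The integral means of $R_p$ increase with the radius, so Jensen's inequality gives $\E(\overline W-\frac32)_+^r\ll\|R_p\|_{2r}^{2r}$. By Lemma~\ref{lem:one}, and since $\E(\overline{W^G})^r\ge1$,
\[
\E\overline W^{\,r}\le\E(\overline{W^G})^r+C\delta'_p\le(1+C\delta'_p)\,\E(\overline{W^G})^r .
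\]
If $|\phi_p|>\frac1{10}$, this holds trivially, because $\E\overline W^{\,r}\ll1+\|R_p\|_{2r}^{2r}\ll\delta'_p$.

Exchanging the primes one at a time bounds $\E\mu_{N,\ep}(\cI)^r$ by $\prod_p(1+C\delta'_p)$ times the corresponding moment for $V^G$. By Lemmas~\ref{lem:primes}(a) and~\ref{lem:kahane}, that moment is $\ll\E M^{>e}_{N,\ep}(\cI)^r$. This is bounded by Proposition~\ref{prop:gmc}(a).
\end{proof}

\subsection{Integrable test functions}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
(a) Let $L\ge1$, and let $g\ge0$ be supported in $[-L,L]$. The average of the translates $g(\cdot-y)$ over $y\in[-L,L]$ is at most $\|g\|_{L^1}\one_{[-2L,2L]}$. Since $M^{>P}_{N,\ep}$ is stationary and $\Phi$ is concave and increasing,
\[
\E\Phi\big(M^{>P}_{N,\ep}(g)\big)\le\E\Phi\big(\|g\|_{L^1}M^{>P}_{N,\ep}([-2L,2L])\big).
\]
The sequence $(M^{>P}_k)$ is tight by Proposition~\ref{prop:gmc}, so it is equicontinuous.

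By Lemma~\ref{lem:primes}(a) and (c), the covariance of $\gamma X^{>P}_{N,\ep}$ exceeds \eqref{eq:cov} by at most a constant on all of $[-L,L]^2$. This holds in both cases, and includes the origin. So Corollary~\ref{cor:lind} and Lemma~\ref{lem:kahane} give, for every system and uniformly in $N\ge P\ge e$ and $\ep$,
\begin{equation}\label{eq:small}
\E\Phi\big(m^{>P}_{N,\ep}(g)\big)\ll\sum_{p>P}\delta_p+\E\Phi\big(\|g\|_{L^1}M^{>P}_{N,\ep}([-2L,2L])\big).
\end{equation}
To treat $m^{>P_0}_k$, take $P$ large and condition on the primes in $(P_0,P]$. Apply \eqref{eq:small} to $g\prod_{P_0<p\le P}W_{p,\ep_k}$, whose $L^1$ norm has mean $O_P(\|g\|_{L^1})$. The limit in the definition of equicontinuity is then $\ll\sum_{p>P}\delta_p$. Now let $P\to\infty$.

(b) For continuous $g$, a bound on $\E\Phi(\pi_k(g))$ passes to $\pi$. By monotone convergence, it extends to lower semicontinuous $g$. Every nonnegative $g\in L^1([-L,L])$ lies below a lower semicontinuous function supported in $[-L-1,L+1]$ whose integral is arbitrarily close to that of $g$. So the constant sequence $\pi$ is equicontinuous. Applying this to the indicator of a null set, and to small multiples of an $L^1$ function, gives the first assertion.

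For the rest, let $g^{(j)}$ be continuous mollifications of $g$ converging to it in $L^1$. Condition on $(Y,g,(g_k))$. For fixed $j$, $\pi_k(g^{(j)})$ converges to $\pi(g^{(j)})$ in the relevant sense. By equicontinuity, $\pi_k(|g_k-g^{(j)}|)$ and $\pi(|g-g^{(j)}|)$ tend to $0$ in probability as $k\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Absolute continuity: proof of Proposition~\ref{prop:ac}}\label{sec:ac}

Throughout this section $\theta\le1$ and $\ep=0$, and we omit $\ep$ from the notation. We write $m,w$ for the objects of the system $VQ$. We write $\tilde m,\tilde w$ for those of $V$, and $m^G,w^G$ for those of $V^G$. We first compare $m_\infty$ with $\tilde m_\infty$, and then $\tilde m_\infty$ with $m^G_\infty$. Let $J=(-L,L)\cap\X$, and let $\|\cdot\|_J$ denote total variation on $J$.

\subsection{Removing the correction}
The argument follows the idea of Kakutani's theorem on product measures \cite{Kakutani}, with Corollary~\ref{cor:lind} in place of a computation of expectations.

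\begin{lemma}\label{lem:kakutani}
Almost surely, $m_\infty$ and $\tilde m_\infty$ are mutually absolutely continuous.
\end{lemma}

\begin{proof}
For $s\in\{0,\frac12,1\}$ and $N\ge P$, put
\[
I_s=\kappa_\theta(T)\int_Jw_P\prod_{P<p\le N}V_pQ_p^s\,\d x .
\]
Each $Q^s$ is a correction. Condition on the primes up to $P$ and apply Corollary~\ref{cor:lind}. All the conditional expectations of $e^{-I_s-I_{s'}}$ are then within $O(\sum_{p>P}\delta_p)$ of one and the same Gaussian quantity. Hence
\[
\E(e^{-I_s}-e^{-I_{s'}})^2\ll\sum_{p>P}\delta_p .
\]
The variable $I_1=m_N(J)$ is tight and does not depend on $P$. So $I_0-I_1$ and $I_{1/2}-I_1$ tend to $0$ in probability as $N\to\infty$ and then $P\to\infty$. Using $|a-b|=|\sqrt a-\sqrt b|(\sqrt a+\sqrt b)$ and Cauchy--Schwarz, we get
\[
\|m_N-w_P\tilde m_N^{>P}\|_J^2\le2(I_0+I_1)(I_0+I_1-2I_{1/2}).
\]
By Proposition~\ref{prop:equi}(b), $w_P\tilde m^{>P}_N\to w_P\tilde m^{>P}_\infty$ in probability. Total variation on a relatively open set is lower semicontinuous. Therefore $\|m_\infty-w_P\tilde m^{>P}_\infty\|_J\to0$ in probability as $P\to\infty$.

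By Proposition~\ref{prop:conv}, $w_P\tilde m_\infty^{>P}\lll\tilde m_\infty$ for each $P$. So $m_\infty\lll\tilde m_\infty$ on $J$.

For the converse, use $\tilde w_P$ in place of $w_P$. Now $I_0=\tilde m_N(J)$ is tight. The same argument gives $\|\tilde m_\infty-\tilde w_Pm^{>P}_\infty\|_J\to0$ in probability, and so $\tilde m_\infty\lll m_\infty$ on $J$.
\end{proof}

\subsection{Block coupling scheme}
As in \cite{KK,CG}, we couple each new block of primes only at the points where the density built so far is large. For $n\ge1$, put $P_n=\exp(e^n)$, $\cB_n=\{p:P_n<p\le P_{n+1}\}$ and $\cF_n=\sigma(\alpha_p,Z_p:p\le P_n)$. Define
\[
\Omega_n=\tilde w_{P_n}+w^G_{P_n},\qquad H_n=\Big|\prod_{p\in\cB_n}V_p-\prod_{p\in\cB_n}V^G_p\Big| .
\]

\begin{lemma}\label{lem:coupling}
There is a coupling with the following properties. For every $n$, each of the sequences $(\alpha_p)_{p>P_n}$ and $(Z_p)_{p>P_n}$ is independent of $\cF_n$. With $c=\theta/100$, for every $L$,
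\[
\P\Big(\int_{-L}^L\Omega_nH_n\,\d x>e^{-cn}\Big)\ll e^{-cn}.
\]
\end{lemma}

\begin{proof}
\emph{Construction.} For $p\le P_1$, take all the variables independent. Suppose that the coupling has been defined up to $P_n$. Put $K=e^n$ and $\ell=K^{-1-\theta/16}$, and consider the grid points $x_j=j\ell$ with $|x_j|\le n$. Set
\[
\Sigma=\ell\sum_j\Omega_n(x_j),\qquad\mathcal J=\{j:\Omega_n(x_j)\ge K^{\theta/4}\}.
\]
Then $|\mathcal J|\le\Sigma K^{1-3\theta/16}$. Give $\R^{\mathcal J}$ the norm $\|y\|^2=\ell\sum_{j\in\mathcal J}\lceil\Omega_n(x_j)\rceil y_j^2$.

Conditionally on $\cF_n$, couple the block $\cB_n$ by Lemma~\ref{lem:clt}, with $A_p\alpha_p=(\xi_p(x_j))_{j\in\mathcal J}$. Only countably many such normed spaces occur, so no question of measurability arises. Both conditional marginals are the correct product laws. By induction, this gives the stated independence.

\emph{Points in $\mathcal J$.} Define $D(x)\ge0$ by
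\[
D(x)^2=\E\Big[\Big(\sum_{p\in\cB_n}(\xi_p(x)-\xi^G_p(x))\Big)^2\,\Big|\,\cF_n\Big].
\]
We have $\|A_p\|_\HS^2\le8|\phi_p|^2\Sigma$, and $\sum_{p\in\cB_n}|\phi_p|^4\ll1/K$ by Lemma~\ref{lem:primes}(b). So Lemma~\ref{lem:clt} gives
\[
\ell\sum_{j\in\mathcal J}\Omega_n(x_j)D(x_j)^2\ll\Sigma\,(|\mathcal J|/K)^{1/2}\le\Sigma^{3/2}K^{-3\theta/32}.
\]
Let $\mathcal G=\{\Sigma\le K^{\theta/16}\}\in\cF_n$. By Cauchy--Schwarz, on $\mathcal G$,
\begin{equation}\label{eq:thick}
\ell\sum_{j\in\mathcal J}\Omega_n(x_j)D(x_j)\ll\Sigma^{5/4}K^{-3\theta/64}\le\Sigma K^{-\theta/32}.
\end{equation}

\emph{Points outside $\mathcal J$.} In both cases, $\E e^{t\xi_p}\le e^{t^2v_p/2}=\E e^{t\xi_p^G}$ for real $t$. In particular $\E\Omega_n(x)\le2$. Hence $\E\Sigma\ll n$ and $\P(\mathcal G^c)\ll nK^{-\theta/16}$.

By Lemma~\ref{lem:primes}, $\sum_{p\le P_n}v_p(x)\ge2\theta n-O(1)$ for $|x|\le L+1$. So for such $x$,
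\begin{equation}\label{eq:thin}
\E\big[\Omega_n(x);\,\Omega_n(x)<K^{\theta/4}\big]\le K^{\theta/8}\,\E\Omega_n(x)^{1/2}\le2K^{\theta/8}e^{-\frac18\sum_{p\le P_n}v_p(x)}\ll K^{-\theta/8}.
\end{equation}

\emph{Points off the grid.} Lemma~\ref{lem:primes}(b) gives $D\ll1$ and $|D(x)-D(y)|\ll K|x-y|$. We claim that also
\begin{equation}\label{eq:lip}
\E|\Omega_n(x)-\Omega_n(y)|\ll K|x-y| .
\end{equation}
Write $\partial_x\tilde w_{P_n}=\tilde w_{P_n}\sum_{p\le P_n}\partial_x(\xi_p-v_p/2)$, and tilt the probability measure by $\tilde w_{P_n}(x)/\E\tilde w_{P_n}(x)$. The summands remain independent. Under the tilt they have means $O(|\phi_p|^2\log p)$ and second moments $O(|\phi_p|^2\log^2p)$. By Lemma~\ref{lem:primes}(b), their sum has $L^2$ norm $O(K)$. Since $\E\tilde w_{P_n}(x)\le1$, we get $\E|\partial_x\tilde w_{P_n}(x)|\ll K$. The same proof applies to $w^G_{P_n}$, and \eqref{eq:lip} follows.

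\emph{Conclusion.} The two block products in $H_n(x)$ have bounded second moments. So the inequality $|e^a-e^b|\le|a-b|(e^a+e^b)$ gives $\E[H_n(x)\mid\cF_n]\ll D(x)$. Take $n\ge L+1$, and move each $x\in[-L,L]$ to the nearest grid point. By \eqref{eq:thick}--\eqref{eq:lip},
\[
\E\Big[\one_{\mathcal G}\int_{-L}^L\Omega_nH_n\,\d x\Big]\ll K\ell+K^{-\theta/8}+nK^{-\theta/32}\ll nK^{-\theta/32}.
\]
Markov's inequality and the bound on $\P(\mathcal G^c)$ finish the proof.
\end{proof}

\subsection{Passing to the limit measures}

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
Use the coupling of Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:kakutani}, it suffices to compare $\tilde m_\infty$ with $m^G_\infty$.

Let $N\to\infty$ in \eqref{eq:small}. Use the inequality $\Phi(y)\le y^q$, Lemma~\ref{lem:primes}(b) and Proposition~\ref{prop:gmc}(a). For $0<q<1$ and nonnegative $g\in L^1(J)$, we obtain
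\begin{equation}\label{eq:tail}
\E\Phi\big(\tilde m^{>P}_\infty(g)\big)\ll(\log P)^{-1/2}+(\log P)^{1-q}\|g\|_{L^1}^q .
\end{equation}
Consider the hybrid measures $\pi_n=w^G_{P_n}\tilde m^{>P_n}_\infty$. Each satisfies $\pi_n\lll\tilde m_\infty$, and
\[
\|\pi_{n+1}-\pi_n\|_J\le\int_J\Omega_nH_n\,\d\tilde m^{>P_{n+1}}_\infty .
\]
The integrand is $\cF_{n+1}$-measurable, and the measure is independent of $\cF_{n+1}$. Choose $q<1$ with $1-q<qc/2$. Apply \eqref{eq:tail} conditionally to $g=e^{cn/2}\Omega_nH_n\one_J$. With Lemma~\ref{lem:coupling}, this gives
\[
\P\big(\|\pi_{n+1}-\pi_n\|_J>e^{-cn/2}\big)\ll e^{-cn}+e^{-n/2}+e^{(1-q-qc/2)n}.
\]
The right side is summable. By the Borel--Cantelli lemma, $\pi_n$ converges almost surely, locally in total variation, to a measure $\pi\lll\tilde m_\infty$.

It remains to identify $\pi$. Let $h\in C_c(\X)$ be nonnegative. Apply Corollary~\ref{cor:lind} conditionally on $\cF_n$, with test function $\kappa_\theta(T)hw^G_{P_n}$, and let $N\to\infty$. This gives
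\[
\big|\E[e^{-\pi_n(h)}\mid\cF_n]-\E[e^{-m^G_\infty(h)}\mid\cF_n]\big|\ll\sum_{p>P_n}|\phi_p|^3 .
\]
Both $\pi$ and $m^G_\infty$ are measurable with respect to $\bigvee_n\cF_n$. By bounded convergence and martingale convergence, the two conditional expectations converge in $L^1$ to $e^{-\pi(h)}$ and $e^{-m^G_\infty(h)}$. So $\pi=m^G_\infty$, and $m^G_\infty\lll\tilde m_\infty$.

Estimate \eqref{eq:tail} also holds for the system $V^G$, and Lemma~\ref{lem:coupling} is symmetric in the two systems. Exchanging their roles gives $\tilde m_\infty\lll m^G_\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:euler}}\label{sec:euler}

Put $z=\alpha_pp^{-\ep-ix}$ and $Q=|F_p(z)|^2/(V_{p,\ep}\E|F_p(z)|^2)$. Recall that the $\phi_p$ are bounded. Hence $V_{p,\ep}$ is bounded above and below by positive constants.

\emph{Case} (S). Write $F_p(z)e^{-\phi_pz}=1+S(z)$. Then
\[
S(z)=\big((1+\phi_pz)e^{-\phi_pz}-1\big)+R_p(z)e^{-\phi_pz}.
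\]
So $S\in H^2$ vanishes to second order at $0$, and $\|S\|_2^2\ll|\phi_p|^4+\|R_p\|_2^2$. With $t=|\phi_p|^2p^{-2\ep}$, we have $V_{p,\ep}=|e^{\phi_pz}|^2e^{-t}$. Therefore
\[
Q=c\,|1+S(z)|^2,\qquad c=\frac{e^t}{1+t+\E|R_p(z)|^2}=1+O(|\phi_p|^4+\|R_p\|_2^2).
\]
Take $\eta=2\Re S(z)$ and $\omega=(c-1)(1+\eta)+c|S(z)|^2$. As a function of $\alpha_p$, $\eta$ has only Fourier modes of order at least $2$ in modulus. So $\E\eta=\E[\eta\alpha_p]=0$. Thus (Q1) holds with $\delta_p=C(|\phi_p|^3+\|R_p\|_2^2)$, which is summable by Lemma~\ref{lem:primes}(b) and \eqref{eq:H}.

An $H^2$ function converges radially in $L^2$ to its boundary values. If it is not identically zero, these are nonzero almost everywhere \cite[Chapter 17]{Rudin}. Since $\alpha_pp^{-ix}$ is uniform on the circle and $F_p(0)=1$, we get (Q2) and (Q3).

\emph{Case} (R). Here $v=\xi^2$, so $V_{p,\ep}=e^{\xi-\xi^2/2}=1+\xi+O(|\phi_p|^3)$. Also
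\[
\frac{|F_p(z)|^2}{\E|F_p(z)|^2}=1+\frac{\xi}{1+\phi_p^2p^{-2\ep}}=1+\xi+O(|\phi_p|^3).
\]
Hence $Q=1+O(|\phi_p|^3)$, and (Q1) holds with $\eta=0$. Property (Q2) follows from continuity. Property (Q3) holds because $1\pm\phi_pp^{-ix}$ vanishes for at most countably many $x$.

\emph{Powers.} For $0\le s\le1$ and $t\ge-1$, we have $|(1+t)^s-1-st|\ll\min(t^2,|t|)$. If $t=\eta+\omega$, this minimum is at most $4\eta^2+2|\omega|$. So $Q^s=1+s\eta+\omega'$ with $\E|\omega'|\ll\delta_p$, which is (Q1). Property (Q2) follows from $|a^s-b^s|\le|a-b|^s$ and Jensen's inequality when $s>0$, and is trivial when $s=0$. Property (Q3) is clear.\qed

\appendix

\section{Universality of GMC: proof of Proposition~\ref{prop:gmc}}\label{sec:gmc}

Let $X^{>P}$ be the generalized field $\lim_{N\to\infty}X^{>P}_{N,0}$. Its covariance is $\int_{\log P}^\infty\cos(u(x-y))\,\d u/u$, which is $-\log|x-y|$ plus a smooth function of $x-y$. For an even $\rho\in C_c^\infty(\R)$ of unit mass, put $\rho_T=T\rho(T\cdot)$ and $\hat\rho(t)=\int\rho(x)e^{-itx}\,\d x$. Define
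\[
\widehat M^{>P}_{\rho,T}=\kappa_\theta(T)\frac{e^{\gamma\rho_T*X^{>P}}}{\E e^{\gamma\rho_T*X^{>P}}}\,\d x .
\]
We quote three results. The first two hold for any Gaussian field whose covariance has the form just described, and we state them for $X^{>P}$.

\begin{enumerate}
\item[(G1)] Let $\theta\le1$ and $\rho\ge0$. Then $\widehat M^{>P}_{\rho,T}$ converges in probability to a non-atomic measure with full support. Its mass on a compact interval has finite moments of every order $q\in(0,1)$. If $\theta<1$, the masses $\widehat M^{>P}_{\rho,T}(\cI)$ are bounded in $L^r$ for $r<1/\theta$. See \cite{Kahane,RV,Ber} for $\theta<1$, and \cite{DRSV,JSW,Lacoin,Powell} for $\theta=1$.
\item[(G2)] \cite[Theorem A]{BH}, in dimension one. Let $\theta>1$, and suppose that $|\hat\rho|$ has a local maximum at $0$. (The mollifier may change sign.) Then $\widehat M^{>e}_{\rho,T}$ converges in law to $\cP_\beta[aM^{>e}_\crit]$, for a constant $a=a(\theta,\rho)\in(0,\infty)$. We have absorbed into $a$ the constant ratio of the two standard normalizations of critical GMC \cite{Powell}.
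\item[(G3)] \cite[Theorem 1.1]{JS}. Consider two sequences of smooth centered Gaussian fields on a compact interval. Form their mean-one exponentials against a common sequence of reference measures. Suppose that the differences of the covariances are uniformly bounded, and tend to $0$ uniformly on $\{|x-y|>t\}$ for each $t>0$. If one sequence of measures converges in law to an almost surely non-atomic limit, then the other converges in law to the same limit.
\end{enumerate}

\emph{Covariances.} For $\lambda\in[0,\infty]$, put
\[
\Theta_\lambda(t)=e^{-2\min(\lambda,1)t}\one_{t\le\max(\lambda,1)}.
\]
Take $\lambda=\ep\log N$ and substitute $u=Tt$. The covariance of $X^{>P}_{N,\ep}$ minus that of $\rho_T*X^{>P}$ is then
\begin{equation}\label{eq:diff}
\int_{(\log P)/T}^\infty\frac{\Theta_\lambda(t)-\hat\rho(t)^2}{t}\cos(Tt(x-y))\,\d t .
\end{equation}
The functions $(\Theta_\lambda(t)-\hat\rho(t)^2)/t$ are $O_\rho(\min(1,t^{-2}))$, uniformly in $\lambda$. By dominated convergence they depend continuously on $\lambda\in[0,\infty]$ in $L^1(0,\infty)$, so they form a compact set. Hence \eqref{eq:diff} is uniformly bounded. By the Riemann--Lebesgue lemma, it tends to $0$ as $T\to\infty$, uniformly in $\lambda$ and for $|x-y|$ bounded below.

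\emph{Scaling.} Put $U=\log P$. Substituting $u\mapsto Uu$ shows that $X^{>P}_{N,\ep}(\cdot)$ has the law of $X^{>e}_{N^{1/U},U\ep}(U\cdot)$. This change of parameters preserves $\ep\log N$ and replaces $T$ by $T/U$. So
\begin{equation}\label{eq:scale}
M^{>P}_{N,\ep}(h)\overset{\mathrm{law}}=\frac{\kappa_\theta(T)}{U\kappa_\theta(T/U)}\,M^{>e}_{N^{1/U},U\ep}\big(h(\cdot/U)\big).
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
Fix $\rho\ge0$, and let $M^{>P}_\infty$ be the limit in (G1). By (G3) and the properties of \eqref{eq:diff}, $M^{>P}_{N,\ep}\to M^{>P}_\infty$ in law, for every $P$.

Fix $P_0\le P$. The field $X^{>P_0}$ is the sum of $X^{>P}$ and the independent smooth field $X^{>P_0}_{P,0}$. Both approximations of this smooth field converge locally uniformly. It follows that $M^{>P_0}_\infty$ is $M^{>P}_\infty$ times the normalized exponential of $\gamma X^{>P_0}_{P,0}$. It also follows that
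\[
\E\big[Ye^{-M^{>P_0}_{N,\ep}(h)}\big]\to\E\big[Ye^{-M^{>P_0}_\infty(h)}\big]
\]
for nonnegative $h\in C_c(\R)$ and bounded $Y$ depending on $(B(u))_{u\le\log P}$. Since $P$ is arbitrary, this holds for all bounded $\sigma(B)$-measurable $Y$. Apply it with $Y=e^{-M^{>P_0}_\infty(h)}$, and also with $Y=1$ and $2h$ in place of $h$. We obtain $e^{-M^{>P_0}_{N,\ep}(h)}\to e^{-M^{>P_0}_\infty(h)}$ in $L^2$. So the measures converge in probability.

By \eqref{eq:scale}, $M^{>P}_\infty([0,1/U])$ has the law of $U^{-1}M^{>e}_\infty([0,1])$. Cover $\cI$ by $O(U)$ intervals of length $1/U$. Stationarity and the subadditivity of $y^q$ give $\E M^{>P}_\infty(\cI)^q\ll U^{1-q}$.

For $\theta<1$, the bound on $r$th moments follows from (G1), the boundedness of \eqref{eq:diff} and Lemma~\ref{lem:kahane}. It implies uniform integrability, and hence $\E M^{>e}_\infty(\d x)=\d x$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
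Take first $P=e$, and fix $\lambda\in[0,\infty]$. For each $j\ge1$ there is a mollifier $\rho_j$ to which (G2) applies, and such that
\[
\int_0^\infty|\Theta_\lambda(t)-\hat\rho_j(t)^2|\,\frac{\d t}t\le\frac1j .
\]
To find it, choose an even real $\psi\in C_c^\infty(\R)$, equal to $1-t^2$ near $0$, with $\int_0^\infty|\Theta_\lambda-\psi^2|\,\d t/t\le1/(2j)$. Truncate its inverse Fourier transform by a wide smooth even cutoff, and rescale to unit mass. The Fourier transform of the result is even, equals $1$ at the origin, and is as close to $\psi$ in the Schwartz topology as we wish. In particular, its second derivative at $0$ is negative.

Let $a^{(j)}$ be the constant of (G2) for $\rho_j$, and put $\mathcal L(a,h)=\E e^{-aM^{>e}_\crit(h^\beta)}$. By \eqref{eq:diff}, Lemma~\ref{lem:kahane} and (G2),
\begin{equation}\label{eq:approx}
\limsup_{T\to\infty,\ \ep\log N\to\lambda}\big|\E e^{-M^{>e}_{N,\ep}(h)}-\mathcal L(a^{(j)},h)\big|\le\frac{2\theta}j
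\end{equation}
for every nonnegative $h\in C_c(\R)$.

Fix such an $h\not\equiv0$. Apply \eqref{eq:approx}, for the indices $j$ and $l$, to the function $(a^{(l)})^{-1/\beta}h$. This gives
\[
\big|\mathcal L(a^{(j)}/a^{(l)},h)-\mathcal L(1,h)\big|\le2\theta\Big(\frac1j+\frac1l\Big).
\]
Since $0<M^{>e}_\crit(h^\beta)<\infty$ almost surely, the function $\mathcal L(\cdot,h)$ is continuous and strictly decreasing. So $a^{(j)}/a^{(l)}\to1$ as $j,l\to\infty$, and $a^{(j)}$ converges to some $a_\lambda\in(0,\infty)$. Letting $j\to\infty$ in \eqref{eq:approx} proves (b) for $P=e$.

For general $P$, the prefactor in \eqref{eq:scale} tends to $U^{(\sqrt\theta-1)^2-1}$, whose $\beta$th power is $U^{\sqrt\theta-2}$. By \eqref{eq:scale} with parameter $1$, the variable $M^{>e}_\crit(h^\beta(\cdot/U))$ has the law of $UM^{>P}_\crit(h^\beta)$. So the Laplace functional of $M^{>P}_{N,\ep}$ converges to $\E\exp(-a_\lambda U^{\sqrt\theta-1}M^{>P}_\crit(h^\beta))$, as required.
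\end{proof}

\end{document}
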